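\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\underline{\mathrm{Q}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Border Subrank of Long Matrix Products:\\ A Quasi-Polynomial Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many independent scalar products can be approximated by one product of $k$ matrices of size $n\times n$. This number, the border subrank, is at least $n$. The best published upper bound is the geometric rank, which never drops below $n(n+1)/2$. We prove that the border subrank is exactly $n$ once $k\geq 8n^{4+\log n}$, and that it exceeds $n$ for $k<n(n+1)/2$. For all $k\geq4n$ it is at most the larger of $n$ and $28n^2\,2^{-\sqrt{\log(k/n)}}$. The results extend to every finite-dimensional associative algebra. After a quasi-polynomial number of factors, the border subrank equals the sum of the dimensions of the simple modules. This identifies a stable value that Chang, Gesmundo and Zuiddam left open, and bounds the order at which it is reached. The proof attaches a sequence of non-Archimedean norms to each scalar product. Its main step merges two such sequences, at a cost that counts the crossings of monotone curves and does not depend on the orders of vanishing in the approximation.
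\end{abstract}

\section{Introduction}

The border subrank of a tensor is the size of the largest diagonal tensor to which it degenerates. Strassen \cite{Strassen} introduced it in his work on the complexity of matrix multiplication, and proved that the product of two $n\times n$ matrices has border subrank at least $\lceil 3n^2/4\rceil$. Kopparty, Moshkovitz and Zuiddam \cite{KMZ} matched this bound by means of the geometric rank. The case of two factors is therefore completely understood.

For a product of $k$ matrices, much less is known. For fixed $k$, the border subrank grows with exponent $2$ in $n$ \cite{VC}. Chang, Gesmundo and Zuiddam \cite{CGZ} gave a lower bound of order $n^2/k$ and the upper bound $\frac{k+1}{2k}n^2+O(k)$, the latter by computing the geometric rank. That invariant is here the codimension of the set of tuples with zero product, and it equals $n(n+1)/2$ for all $k\geq n$ \cite{CGZ,PLR}. It thus cannot tell whether long products have border subrank of order $n$ or of order $n^2$. The same authors showed that, for any unital associative algebra, the border subrank of the $k$-fold product is non-increasing in $k$. They called its limit $q_\infty$, found $q_\infty=1$ for local commutative algebras, and left open how $q_\infty$ relates to the structure of the algebra in general.

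The question also arises for tensor networks. The restrictions of an iterated matrix product are the matrix product states on a ring. These do not form a closed set \cite{LQY}, and passing to the closure can lower the bond dimension of a state \cite{CLVW}. The diagonal tensor is the Greenberger--Horne--Zeilinger (GHZ) state. We are therefore asking on how long a ring this saving can survive for a GHZ state.

This paper determines the border subrank exactly, from an order that is quasi-polynomial in the size of the algebra. We allow arbitrary degenerations, which need not be monomial or come from one-parameter subgroups (see \cite{BCDR} for the general form). The contributions are as follows.

First, we attach to each diagonal entry of a degeneration a \emph{chain} of non-Archimedean norms on the sum of the simple modules. The entry appears in the chain as a one-dimensional graded piece. Different entries in one chain occupy different pieces, so that their number is at most the dimension. The difficulty is that each entry comes with its own chain.

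We then show how to \emph{merge} two chains. Relative to the pair, every entry has a real level. The levels of the first chain's entries rise with time, and those of the second fall. As long as no two of them cross, a single chain carries all the entries. Only the number of crossings matters, and not the size of the valuations. Merging along a balanced binary tree puts $j$ entries in one chain at all but $\ell\, j^{O(\log j)}$ of the $k$ factors, where $\ell$ is the length of the algebra as a module over itself.

Two bounds follow. Theorem~\ref{thm:main} gives the exact value of the border subrank, and in particular $q_\infty$, with a quasi-polynomial threshold. Theorem~\ref{thm:decay} gives a decay estimate before the threshold. For $n\times n$ matrices we also show that the threshold is at least quadratic in $n$. We do not determine its exact order, and our upper bounds say nothing for $k<4n$.

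Some ingredients have classical sources. We use the common diagonalization of two norms, due to Goldman and Iwahori \cite{GI}. The merging step can be seen as a finite-time, quantitative counterpart of the Brauer--Nesbitt principle \cite{BN} that the composition factors of a reduction do not depend on the lattice. The recursion on the number of breaks has the same shape as Gusfield's bound for parametric shortest paths \cite{Gusfield}. The example for the lower threshold combines Strassen's quadratic weights \cite{Strassen} with the point--line graphs of Coppersmith and Elkin \cite{CE}.

Throughout, $\FF$ is an algebraically closed field of any characteristic, $\KK=\FF((\eps))$ and $\Ocal=\FF[[\eps]]$. The order of vanishing is $\val:\KK\to\ZZ\cup\{\infty\}$, and a \emph{unit} is an element of valuation $0$. We write $[r]=\{1,\ldots,r\}$, and logarithms are to base $2$. A \emph{lattice} in a finite-dimensional $\KK$-space is a finitely generated $\Ocal$-submodule that spans it.

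Section~\ref{sec:model} sets up the problem and gives the lower bounds. Chains are introduced in Section~\ref{sec:chains} and merged in Section~\ref{sec:merge}. The upper bounds are derived in Section~\ref{sec:main}. Section~\ref{sec:examples} contains examples and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

\section{Model and Basic Bounds}\label{sec:model}

\subsection{Iterated Products}

Let $\Acal\neq0$ be a finite-dimensional unital associative $\FF$-algebra, and let $\Acal_\KK=\Acal\otimes\KK$. Let $U_1,\ldots,U_m$ be its simple left modules, one from each isomorphism class. We use two parameters:
\[
N=\sum_{p=1}^m\dim U_p,\qquad \ell=\text{the composition length of $\Acal$ as a left module}.
\]
Both are at most $\dim\Acal$. For the algebra $M_n$ of $n\times n$ matrices, $N=\ell=n$. We put
\[
V=(U_1\oplus\cdots\oplus U_m)\otimes\KK ,
\]
which is an $\Acal_\KK$-module of dimension $N$ over $\KK$. The $k$-fold product $\Acal^k\to\Acal$ is a multilinear map, hence a tensor of order $k+1$.

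\subsection{Border Subrank}

\begin{definition}\label{def:Q}
The \emph{border subrank} $\Q_k(\Acal)$ is the largest $r$ for which there are elements $A_{t,a}\in\Acal_\KK$ and $\KK$-linear forms $f_a:\Acal_\KK\to\KK$, for $t\in[k]$ and $a\in[r]$, such that
\begin{equation}\label{eq:deg}
f_a(A_{k,a_k}\cdots A_{1,a_1})\in
\begin{cases}
1+\eps\Ocal,&\text{if }a_1=\cdots=a_k=a,\\
\eps\Ocal,&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

This agrees with the definition by orbit closures, since a point in the closure of the image of a morphism is the limit of the image of a $\KK$-point; see \cite[Ch.~20]{BCS} and \cite{CGZ,BCDR}. We call $a\in[r]$ a \emph{label}, $t\in[k]$ a \emph{step}, and $A_{t,a}$ a \emph{letter}. Step $t$ leads from time $t-1$ to time $t$.

\subsection{Lower Bounds}

\begin{proposition}\label{prop:trivial}
For every $k$, we have $\Q_k(\Acal)\geq N$.
\end{proposition}
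\begin{IEEEproof}
The quotient of $\Acal$ by its radical is $\prod_p M_{\dim U_p}$, which has $N$ diagonal matrix units. Let $A_{t,a}$ be a lift of the $a$th one, and let $f_a$ read the corresponding diagonal entry in the quotient. Then \eqref{eq:deg} holds.
\end{IEEEproof}

For matrices, this bound is not attained before the number of factors is quadratic.

\begin{proposition}\label{prop:lines}
If $1\leq k<n(n+1)/2$, then $\Q_k(M_n)\geq n+1$.
\end{proposition}
\begin{IEEEproof}
For $a\in[n+1]$, let $s_a=2^a$ and $L_a(x)=s_ax-s_a^2$. The lines $L_a$ and $L_c$ meet at $x=s_a+s_c$. These $n(n+1)/2$ abscissas are distinct integers, and we choose $x_0<\cdots<x_k$ among them. At $x_t$ the lines take at most $n$ values. Hence there are indices $p_t(a)\in[n]$ such that $p_t(a)=p_t(c)$ if and only if $L_a(x_t)=L_c(x_t)$. With $\Delta_t=x_t-x_{t-1}$ and matrix units $E_{p,q}$, put
\[
A_{t,a}=\eps^{s_a^2\Delta_t}E_{p_t(a),\,p_{t-1}(a)},\qquad
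f_a(Y)=\eps^{-s_a^2(x_k-x_0)}\,Y_{p_k(a),\,p_0(a)} .
\]
The left side of \eqref{eq:deg} vanishes unless the segments of $L_{a_1},\ldots,L_{a_k}$ form a continuous path with the same ends as $L_a$. In that case $\sum_t(s_{a_t}-s_a)\Delta_t=0$, and the left side is $\eps$ raised to the power
\[
\sum_t(s_{a_t}^2-s_a^2)\Delta_t=\sum_t(s_{a_t}-s_a)^2\Delta_t .
\]
This exponent is positive unless every $a_t$ equals $a$.
\end{IEEEproof}

\section{Chains of Norms}\label{sec:chains}

In this section and the next, we fix letters and forms that satisfy \eqref{eq:deg}.

\subsection{Norms and Graded Pieces}

We write norms additively, so that small vectors have large values.

\begin{definition}
A \emph{norm} on a finite-dimensional $\KK$-space $W$ is a function $\nu:W\to\RR\cup\{\infty\}$ for which there is a basis $(e_i)$, with all $\nu(e_i)$ finite, such that
\[
\nu\Bigl(\sum_i x_ie_i\Bigr)=\min_i\bigl(\val x_i+\nu(e_i)\bigr),\qquad x_i\in\KK .
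\]
Such a basis is \emph{adapted} to $\nu$. The \emph{graded piece} of $\nu$ at $\alpha\in\RR$ is the $\FF$-space
\[
\gr_\alpha\nu=\{x:\nu(x)\geq\alpha\}\,/\,\{x:\nu(x)>\alpha\}.
\]
\end{definition}

Norms take real values, while $\val$ takes integer values. Consequently
\begin{equation}\label{eq:grdim}
\dim_\FF\gr_\alpha\nu=\#\{i:\nu(e_i)\in\alpha+\ZZ\}.
\end{equation}
Suppose that this dimension is one. Multiply the basis vector in question by a power of $\eps$ to get a vector $e$ with $\nu(e)=\alpha$. No other term of an expansion can have value $\alpha$. Thus, for every $x$ with $\nu(x)\geq\alpha$,
\begin{equation}\label{eq:unit}
\nu(x)=\alpha\iff\text{the coefficient of $e$ in $x$ is a unit}.
\end{equation}

\subsection{Labels Carried by a Chain}

\begin{definition}\label{def:chain}
A \emph{run} is a nonempty set $\{s+1,\ldots,u\}$ of consecutive steps, and its \emph{times} are $s,\ldots,u$. A \emph{chain} on the run is a sequence $\nu_s,\ldots,\nu_u$ of norms on $V$ such that
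\[
\nu_t(A_{t,b}\,x)\geq\nu_{t-1}(x)
\]
for every step $t$ of the run, every label $b$ and every $x\in V$. The letter $A_{t,b}$ then induces a map $\gr_\alpha\nu_{t-1}\to\gr_\alpha\nu_t$ for each $\alpha$. The chain \emph{carries the label $a$ at height $\alpha$} if
\begin{enumerate}
\item $\dim\gr_\alpha\nu_t=1$ at every time of the run, and
\item at every step of the run, $A_{t,b}$ induces a nonzero map on these pieces if and only if $b=a$.
\end{enumerate}
It carries a set $S$ of labels if it carries each of them at some height.
\end{definition}

\begin{lemma}\label{lem:count}
The heights of two distinct labels carried by one chain do not differ by an integer. In particular, a chain carries at most $N$ labels.
\end{lemma}
\begin{IEEEproof}
For $d\in\ZZ$, multiplication by $\eps^d$ identifies the pieces at $\alpha$ and $\alpha+d$, and it commutes with the letters. Condition 2) therefore shows that the class of $\alpha$ modulo $\ZZ$ determines the label. By \eqref{eq:grdim}, at most $N$ classes have a nonzero piece.
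\end{IEEEproof}

A chain that carries a given set need not exist on all of $[k]$. We measure how many steps have to be given up.

\begin{definition}
A \emph{set of breaks} for a set $S$ of labels is a set $Z\subseteq[k]$ such that every run disjoint from $Z$ has a chain that carries $S$. We let $B(S)$ be one plus the least size of a set of breaks for $S$.
\end{definition}

A chain restricts to any smaller run, so it is enough to check the maximal runs disjoint from $Z$. There are at most $|Z|+1$ of them.

\begin{proposition}\label{prop:single}
For every label $a$, we have $B(\{a\})\leq\ell$.
\end{proposition}
\begin{IEEEproof}
The products of the first $t$ letters generate a lattice in $\Acal_\KK$, in which $f_a$ detects the label $a$. The position of the label in a composition series of $\Acal$ moves in one direction only. While it stays fixed, the label is carried by a simple module. The details are in Appendix~\ref{app:single}.
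\end{IEEEproof}

\section{Merging}\label{sec:merge}

\subsection{Two Chains}

The following theorem is the main step of the paper.

\begin{theorem}\label{thm:merge}
Let $S$ and $S'$ be disjoint sets of labels. Suppose that a run $J$ has a chain carrying $S$ and a chain carrying $S'$. Then there is a set $Z\subseteq J$ with $|Z|\leq2|S||S'|$ such that every run contained in $J\setminus Z$ has a chain carrying $S\cup S'$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:merge}.
\end{IEEEproof}

The idea is as follows. Call the two chains $\nu$ and $\nu'$. At each time they have a common adapted basis, and we call $\nu'(e)-\nu(e)$ the \emph{level} of a basis vector $e$. For any function $\varphi$ with slopes in $[0,1]$, giving $e$ the new value $\nu(e)+\varphi(\text{level of }e)$ produces another chain. Where $\varphi$ has slope $0$, the new chain is a translate of $\nu$. Where it has slope $1$, the new chain is a translate of $\nu'$. The labels of $S$ move up in level and those of $S'$ move down. Between crossings, the two kinds of labels sweep out separate ranges of levels, and $\varphi$ can be given the slope that each of them needs.

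\subsection{Any Number of Labels}

\begin{proposition}\label{prop:tree}
For disjoint nonempty sets $S$ and $S'$,
\begin{equation}\label{eq:rec}
B(S\cup S')\leq\bigl(B(S)+B(S')-1\bigr)\bigl(2|S||S'|+1\bigr).
\end{equation}
Consequently, if $h\geq0$ is an integer and $1\leq|S|\leq2^h$, then
\begin{equation}\label{eq:tree}
B(S)<\ell\,2^{h^2+h+1}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $M=B(S)+B(S')-1$. The union of two smallest sets of breaks has at most $M-1$ elements and leaves at most $M$ maximal runs. Apply Theorem~\ref{thm:merge} to each run. The total number of breaks is at most $M-1+2|S||S'|M$, which gives \eqref{eq:rec}.

Define $B_0=\ell$ and $B_h=(4^h+2)B_{h-1}$. We claim that $B(S)\leq B_h$ whenever $1\leq|S|\leq2^h$. For singletons this is Proposition~\ref{prop:single}. A larger set splits into two nonempty parts of size at most $2^{h-1}$. Induction and \eqref{eq:rec} then give $B(S)\leq2B_{h-1}(2\cdot4^{h-1}+1)=B_h$. Finally,
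\[
B_h=\ell\,2^{h(h+1)}\prod_{i=1}^h(1+2\cdot4^{-i})\leq\ell\,2^{h(h+1)}e^{2/3}<\ell\,2^{h^2+h+1}.
\]
\end{IEEEproof}

\begin{remark}
Adding one label at a time in \eqref{eq:rec} would give only $\ell\,|S|^{O(|S|)}$. The quasi-polynomial bound rests on two facts. Theorem~\ref{thm:merge} merges two arbitrary sets at polynomial cost, and the breaks of the two halves add rather than multiply.
\end{remark}

\section{The Border Subrank at High Order}\label{sec:main}

\subsection{The Exact Value}

\begin{theorem}\label{thm:main}
Let $h=\lceil\log(N+1)\rceil$. If $k\geq\ell\,2^{h^2+h+1}$, and in particular if $k\geq8\ell N^{3+\log N}$, then
\[
\Q_k(\Acal)=N .
\]
Thus $q_\infty$ is the sum of the dimensions of the simple $\Acal$-modules. For matrices, $\Q_k(M_n)=n$ for all $k\geq8n^{4+\log n}$.
\end{theorem}
\begin{IEEEproof}
The lower bound is Proposition~\ref{prop:trivial}. Suppose that \eqref{eq:deg} holds with $r>N$, and let $S$ consist of $N+1\leq2^h$ labels. By \eqref{eq:tree}, $S$ has a set of fewer than $k$ breaks. Some step is not a break, and it has a chain that carries $N+1$ labels. This contradicts Lemma~\ref{lem:count}. The second form of the hypothesis implies the first, because $h\leq1+\log N$ gives $h^2+h+1\leq(\log N)^2+3\log N+3$.
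\end{IEEEproof}

\subsection{Decay Before the Threshold}

If $k$ is too small to merge $N+1$ labels, we can still merge smaller sets and count them. Call a set $S$ \emph{good at step $t$} if the run $\{t\}$ has a chain that carries $S$.

\begin{lemma}\label{lem:wedge}
For $j\geq1$, at most $\binom Nj^2$ sets of $j$ labels are good at any one step.
\end{lemma}
\begin{IEEEproof}
Each good set defines an operator on $\bigwedge^jV$, and these operators are linearly independent. See Appendix~\ref{app:wedge}.
\end{IEEEproof}

\begin{theorem}\label{thm:decay}
For all $k\geq4\ell$,
\[
\Q_k(\Acal)\leq\max\Bigl\{N,\ 28\,N^2\,2^{-\sqrt{\log(k/\ell)}}\Bigr\}.
\]
\end{theorem}
\begin{IEEEproof}
Let $x=\log(k/\ell)\geq2$, and let $h\geq0$ be the largest integer with $h^2+h+2\leq x$. Then $(h+2)^2\geq(h+1)^2+(h+1)+2>x$. So $j=2^h$ satisfies $j>2^{\sqrt x}/4$.

If $j>N$, Theorem~\ref{thm:main} applies. Assume that $j\leq N$. Let $r=\Q_k(\Acal)$, so that $r\geq N\geq j$. By \eqref{eq:tree}, each set of $j$ labels is good at more than $k/2$ steps. At some step, at least half of these sets are therefore good. Lemma~\ref{lem:wedge} gives
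\[
\frac{(r-j)^j}{j!}\leq\binom rj\leq2\binom Nj^2\leq\frac{2N^{2j}}{(j!)^2}.
\]
Since $j!\geq(j/e)^j$, we get $r\leq j+2eN^2/j\leq7N^2/j$, and the claim follows.
\end{IEEEproof}

\subsection{Extensions}

The matrices need not be square or of the same size. For widths $n_0,\ldots,n_k$, consider the tensor $\tr(X_0X_k\cdots X_1)$, where $X_t$ has size $n_t\times n_{t-1}$ for $t\geq1$ and $X_0$ has size $n_0\times n_k$.

\begin{corollary}\label{cor:rect}
If more than $8n^{4+\log n}+1$ of the widths are at most $n$, then this tensor has border subrank at most $n$, however large the other widths are.
\end{corollary}
\begin{IEEEproof}
Take a degeneration to the diagonal tensor of size $r$, and cut the cycle at the $w$ positions of width at most $n$. On each of the $w$ arcs, and for each label $a$, multiply the matrices with label $a$ along the arc. Pad these products with zeros to size $n\times n$. The trace of a product of $w$ of them, one from each arc, is $1+O(\eps)$ if the labels agree and $O(\eps)$ otherwise. Hence $r\leq\Q_{w-1}(M_n)$, and Theorem~\ref{thm:main} applies.
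\end{IEEEproof}

For $\FF=\CC$, the restrictions of the trace tensor with all widths equal to $n$ are the periodic matrix product states of bond dimension $n$ on $k+1$ sites. The matrices may depend on the site. Proposition~\ref{prop:lines} and Theorem~\ref{thm:main}, with $n=r-1$, then read as follows.

\begin{corollary}
Let $r\geq2$, and consider the state $\sum_{a=1}^r|a\cdots a\rangle$ on a ring of $w\geq2$ sites. If $w\leq r(r-1)/2$, it is a limit of matrix product states of bond dimension $r-1$. If $w\geq8r^{4+\log r}$, it is not.
\end{corollary}

\section{Examples}\label{sec:examples}

Let $k_0(\Acal)$ be the least $k$ from which $\Q_k(\Acal)$ stays equal to $N$.

The first example is the matrix algebra. We have shown that
\[
\frac{n(n+1)}2\leq k_0(M_n)\leq\bigl\lceil8n^{4+\log n}\bigr\rceil .
\]
Beyond this threshold, and over $\CC$, the geometric rank exceeds the border subrank by the factor $(n+1)/2$. For small $n$ it is better to use \eqref{eq:rec} directly. For $n=2$, it bounds $B$ by $2$, $9$ and $50$ on sets of one, two and three labels, so that $3\leq k_0(M_2)\leq50$. For $n=3$, it bounds $B$ by $3$, $15$ and $261$ on sets of one, two and four labels, so that $6\leq k_0(M_3)\leq261$.

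Next, let $\Acal=\FF[x]/(x^d)$, for which $N=1$ and $\ell=d$. Theorem~\ref{thm:main} gives $k_0\leq8d$. For $k<d$, take the letters $1$ and $x$, and let the two forms read the coefficients of $1$ and $x^k$. This shows that $\Q_k\geq2$, so $k_0\geq d$. The linear dependence on $\ell$ in Theorem~\ref{thm:main} is therefore necessary.

Finally, the upper triangular $n\times n$ matrices have $N=n$ and $\ell=n(n+1)/2$, so their stable value is also $n$. For the complex group algebra of a finite group, the stable value is the sum of the degrees of the irreducible characters. In both cases $k_0$ is at most quasi-polynomial in the stable value.

\section{Conclusion}\label{sec:conclusion}

The border subrank of the $k$-fold product in an associative algebra falls to the sum of the dimensions of the simple modules after quasi-polynomially many factors. For $n\times n$ matrices, approximation gains something over the diagonal embedding for $k<n(n+1)/2$, and gains nothing for $k\geq8n^{4+\log n}$. The proof reduces an arbitrary degeneration to a count of crossings, by merging chains of norms two at a time.

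Two questions are not settled here. The first is whether $k_0(M_n)$ is polynomial in $n$; the factor $\log n$ in our exponent is the depth of the merging tree. The second is whether the lower bound of order $n^2/k$ is tight for $k<n$. Our argument does not reach that range, because Proposition~\ref{prop:single} may spend $n-1$ breaks on a single label.

\appendices

\section{Preliminaries}

The following fact goes back to \cite{GI}. We include a proof for our field $\KK$.

\begin{lemma}\label{lem:common}
Any two norms $\nu$ and $\nu'$ on a finite-dimensional $\KK$-space $W$ have a common adapted basis.
\end{lemma}
\begin{IEEEproof}
We use induction on $\dim W$. Let $(e'_i)$ be adapted to $\nu'$. Number it so that $e=e'_1$ minimizes $\nu(e'_i)-\nu'(e'_i)$, and let $\mu$ be the minimum. Expanding in this basis gives $\nu(x)\geq\nu'(x)+\mu$ for all $x$.

Let $(e_i)$ be adapted to $\nu$, and write $e=\sum_ic_ie_i$. Number this basis so that $\val c_1+\nu(e_1)=\nu(e)$. For $x=\sum_ix_ie_i$, put $\pi(x)=(x_1/c_1)\,e$. Then $\pi$ is a projection onto $\KK e$, with kernel $H=\operatorname{span}(e_i:i\geq2)$, and
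\[
\nu(\pi x)=\val x_1+\nu(e_1)\geq\nu(x),\qquad
\nu'(\pi x)=\nu(\pi x)-\mu\geq\nu(x)-\mu\geq\nu'(x).
\]
It follows that $\nu(x)=\min\{\nu(\pi x),\nu(x-\pi x)\}$, and likewise for $\nu'$.

The restriction of $\nu$ to $H$ has the adapted basis $(e_i)_{i\geq2}$. For $y\in\operatorname{span}(e'_i:i\geq2)$, we have $\nu'(y-\pi y)\geq\nu'(y)$. The reverse inequality also holds, because $y-\pi y$ and $y$ have the same coordinates on $e'_i$ for $i\geq2$. So $(e'_i-\pi e'_i)_{i\geq2}$ is adapted to the restriction of $\nu'$ to $H$. By induction, the two restrictions have a common adapted basis. Adjoining $e$ finishes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:pair}
Let $\Gamma$ be a lattice in $W$. Let $\Gamma'$ be a submodule with $\eps\Gamma\subseteq\Gamma'\subset\Gamma$ and $\dim_\FF\Gamma/\Gamma'=1$. Then there is a norm $\nu$, with finite values in $\frac12\ZZ$, such that
\[
\{\nu\geq d\}=\eps^d\,\Gamma,\qquad\{\nu\geq d+\tfrac12\}=\eps^d\,\Gamma',\qquad d\in\ZZ .
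\]
In particular, $\gr_0\nu=\Gamma/\Gamma'$.
\end{lemma}
\begin{IEEEproof}
Choose a basis of $\Gamma/\eps\Gamma$ whose vectors, except the first, form a basis of $\Gamma'/\eps\Gamma$. Lift it to an $\Ocal$-basis of $\Gamma$. Give the first vector the value $0$ and the others the value $\frac12$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:single}}\label{app:single}

\subsection{Lattices in the Algebra}

Let $\Acal_\Ocal=\Acal\otimes\Ocal$. Choose an integer $c\geq0$ such that every letter lies in $\eps^{-c}\Acal_\Ocal$, and an integer $D$ such that $f_a(\eps^D\Acal_\Ocal)\subseteq\eps\Ocal$. For $0\leq t\leq k$, define the lattice
\[
\Lambda_t=\eps^{D+c(k-t)}\Acal_\Ocal+\sum_{a_1,\ldots,a_t}\Ocal\,A_{t,a_t}\cdots A_{1,a_1},
\]
where the empty product is $1$. Define also the linear form
\[
\xi_t(y)=f_a(A_{k,a}\cdots A_{t+1,a}\,y).
\]
By construction, $A_{t,b}\Lambda_{t-1}\subseteq\Lambda_t$ for every label $b$. By \eqref{eq:deg} and the choice of $D$, we have $\xi_t(\Lambda_t)=\Ocal$. For $y\in\Lambda_{t-1}$, we have moreover
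\begin{equation}\label{eq:xi}
\xi_t(A_{t,a}\,y)=\xi_{t-1}(y),\qquad
\xi_t(A_{t,b}\,y)\in\eps\Ocal\quad\text{for }b\neq a .
\end{equation}
The first relation is the definition of $\xi_{t-1}$. The second holds on the products of letters by \eqref{eq:deg}, and on the first summand of $\Lambda_{t-1}$ by the choice of $D$. Put $\Lambda'_t=\{y\in\Lambda_t:\xi_t(y)\in\eps\Ocal\}$.

\subsection{Position in a Composition Series}

Extend scalars in a composition series of the left module $\Acal$, to get
\[
0=P_0\subset P_1\subset\cdots\subset P_\ell=\Acal_\KK .
\]
Let $i(t)\in[\ell]$ be the least $i$ such that $\xi_t(\Lambda_t\cap P_i)=\Ocal$. If $y\in\Lambda_{t-1}\cap P_i$ and $\xi_{t-1}(y)$ is a unit, then $A_{t,a}y\in\Lambda_t\cap P_i$ and $\xi_t(A_{t,a}y)$ is a unit. Hence $i(t)\leq i(t-1)$. Let $Z$ be the set of steps at which $i(t)$ changes. Then $|Z|\leq\ell-1$.

Consider a run disjoint from $Z$, on whose times $i(t)=i$. Let $U=P_i/P_{i-1}$, and let $\Gamma_t$ and $\Gamma'_t$ be the images in $U$ of $\Lambda_t\cap P_i$ and $\Lambda'_t\cap P_i$. Then $\Gamma_t$ is a lattice and $\eps\Gamma_t\subseteq\Gamma'_t$. The minimality of $i$ gives $\Lambda_t\cap P_{i-1}\subseteq\Lambda'_t$. Therefore $\xi_t$ induces an isomorphism
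\[
\Gamma_t/\Gamma'_t\cong(\Lambda_t\cap P_i)/(\Lambda'_t\cap P_i)\cong\FF .
\]
By \eqref{eq:xi}, every letter of step $t$ maps $\Gamma_{t-1}$ into $\Gamma_t$ and $\Gamma'_{t-1}$ into $\Gamma'_t$. On the quotients, $A_{t,a}$ acts as the identity of $\FF$ and the other letters act as zero. Lemma~\ref{lem:pair} thus gives norms on $U$ that satisfy Definition~\ref{def:chain}, with $U$ in place of $V$ and with the label $a$ at height $0$.

\subsection{Extension to $V$}

The module $U$ is isomorphic to one of the summands $U_p\otimes\KK$ of $V$. Write $V=U\oplus W$, where $W$ is the sum of the other summands. Let $\omega$ be the norm on $W$ for which an $\FF$-basis of these simple modules is adapted and has value $0$. Every letter satisfies $\omega(A_{t,b}x)\geq\omega(x)-c$. Hence the norms $\omega_t=\omega+ct+\frac12$ satisfy the chain inequality, and $\gr_0\omega_t=0$.

On $V$, take the minimum of the norms of the two components. This is a chain that carries $a$ at height $0$. So $Z$ is a set of breaks for $\{a\}$, and $B(\{a\})\leq\ell$.

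\section{Proof of Theorem~\ref{thm:merge}}\label{app:merge}

Let $(\nu_t)$ carry each $a\in S$ at height $\alpha_a$, and let $(\nu'_t)$ carry each $c\in S'$ at height $\beta_c$. At each time $t$ of $J$, use Lemma~\ref{lem:common} to fix a basis $\mathcal E_t$ of $V$ that is adapted to both $\nu_t$ and $\nu'_t$. The \emph{level} of $e\in\mathcal E_t$ is
\[
\lambda(e)=\nu'_t(e)-\nu_t(e).
\]
It is unchanged when $e$ is multiplied by a nonzero scalar.

\subsection{Monotonicity of the Levels}

Let $a\in S$. By \eqref{eq:grdim}, exactly one vector of $\mathcal E_t$ has its $\nu_t$-value in $\alpha_a+\ZZ$. Let $e_{t,a}$ be its multiple by a power of $\eps$ such that $\nu_t(e_{t,a})=\alpha_a$, and put $\lambda_a(t)=\lambda(e_{t,a})$. For $c\in S'$, define $e_{t,c}$ and $\lambda_c(t)$ in the same way from the condition $\nu'_t(e_{t,c})=\beta_c$.

By \eqref{eq:unit}, condition 2) of Definition~\ref{def:chain} says the following, for every $d\in S\cup S'$ and every step $t\in J$:
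\begin{equation}\label{eq:coef}
\text{the coefficient of $e_{t,d}$ in $A_{t,b}\,e_{t-1,d}$ is a unit}\iff b=d .
\end{equation}
Here the coefficient refers to the expansion in $\mathcal E_t$, with one vector rescaled to $e_{t,d}$.

Take $d=b=a\in S$ in \eqref{eq:coef}. Since $\mathcal E_t$ is also adapted to $\nu'_t$, we obtain
\[
\nu'_t(e_{t,a})\geq\nu'_t(A_{t,a}\,e_{t-1,a})\geq\nu'_{t-1}(e_{t-1,a}).
\]
Subtracting $\alpha_a$ shows that $\lambda_a(t)\geq\lambda_a(t-1)$. Exchanging the two chains shows that $\lambda_c(t)\leq\lambda_c(t-1)$ for $c\in S'$.

For each pair $(a,c)\in S\times S'$, the difference $\lambda_a(t)-\lambda_c(t)$ is thus non-decreasing. Its sign, in $\{-,0,+\}$, changes at most twice. Let $Z$ be the set of steps at which the sign changes for some pair. Then $|Z|\leq2|S||S'|$.

\subsection{Separation of the Ranges}

Fix a run in $J\setminus Z$, with times $s,\ldots,u$. Define the ranges
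\[
R_a=[\lambda_a(s),\lambda_a(u)]\quad(a\in S),\qquad
R_c=[\lambda_c(u),\lambda_c(s)]\quad(c\in S').
\]
The sign of a pair $(a,c)$ is constant on the run, so there are three cases.
\begin{itemize}
\item If it is negative, then $\lambda_a(u)<\lambda_c(u)$, and $R_a$ lies strictly below $R_c$.
\item If it is positive, then $\lambda_a(s)>\lambda_c(s)$, and $R_a$ lies strictly above $R_c$.
\item If it is zero, then $\lambda_a=\lambda_c$ is both non-decreasing and non-increasing, and $R_a=R_c$ is a single point.
\end{itemize}

Call the connected components of the union of all the ranges \emph{blocks}. They are finitely many disjoint compact intervals. Suppose that a block contains ranges from both $S$ and $S'$. By connectedness, some $R_a$ meets some $R_c$, so that $R_a=R_c=\{\lambda\}$. Any other range containing $\lambda$ meets one of these two ranges of the opposite kind, and hence equals $\{\lambda\}$. The block is therefore a single point. Consequently, a block of positive length contains only ranges from $S$, or only ranges from $S'$.

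For a parameter $\theta\in(0,1)$, let $\varphi:\RR\to\RR$ be the continuous piecewise linear function with $\varphi(0)=0$ and
\[
\text{slope of }\varphi=
\begin{cases}
0&\text{on the blocks of positive length that come from }S,\\
1&\text{on the blocks of positive length that come from }S',\\
\theta&\text{outside the blocks.}
\end{cases}
\]
Then $\varphi(\lambda)$ is constant on the block of each $a\in S$, and $\varphi(\lambda)-\lambda$ is constant on the block of each $c\in S'$.

\subsection{The Merged Chain}

Put $F(\alpha,\beta)=\alpha+\varphi(\beta-\alpha)$. The slopes of $\varphi$ lie in $[0,1]$, so $F$ is non-decreasing in each argument. Also $F(\alpha+z,\beta+z)=F(\alpha,\beta)+z$ for all real $z$. Let $\nu''_t$ be the norm for which $\mathcal E_t$ is adapted and
\[
\nu''_t(e)=F\bigl(\nu_t(e),\nu'_t(e)\bigr),\qquad e\in\mathcal E_t .
\]
The same formula holds for nonzero scalar multiples of the basis vectors. If $y$ is a nonzero term in the expansion of a vector $x$ in $\mathcal E_t$, then $\nu_t(y)\geq\nu_t(x)$ and $\nu'_t(y)\geq\nu'_t(x)$. Taking the minimum over the terms gives
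\begin{equation}\label{eq:Fineq}
\nu''_t(x)\geq F\bigl(\nu_t(x),\nu'_t(x)\bigr)\qquad\text{for all }x\neq0 .
\end{equation}
Let $e\in\mathcal E_{t-1}$ and suppose that $x=A_{t,b}\,e$ is nonzero. By \eqref{eq:Fineq} and the chain inequalities for $\nu$ and $\nu'$,
\[
\nu''_t(A_{t,b}\,e)\geq F\bigl(\nu_{t-1}(e),\nu'_{t-1}(e)\bigr)=\nu''_{t-1}(e).
\]
Since $\mathcal E_{t-1}$ is adapted to $\nu''_{t-1}$, the inequality $\nu''_t(A_{t,b}x)\geq\nu''_{t-1}(x)$ follows for all $x\in V$. Thus $(\nu''_t)$ is a chain, for every $\theta$.

\subsection{Choice of $\theta$}

For $a\in S$ and $c\in S'$, the numbers
\begin{align*}
\gamma_a&=\nu''_t(e_{t,a})=\alpha_a+\varphi(\lambda_a(t)),\\
\gamma_c&=\nu''_t(e_{t,c})=\beta_c+\varphi(\lambda_c(t))-\lambda_c(t)
\end{align*}
do not depend on the time $t$ of the run. We show that, for a suitable $\theta$, the graded pieces of $\nu''_t$ at these heights are one-dimensional.

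Let $a\in S$, and let $e\in\mathcal E_t$ not be proportional to $e_{t,a}$. Then
\begin{equation}\label{eq:diff}
\nu''_t(e)-\gamma_a=\bigl(\nu_t(e)-\alpha_a\bigr)+\bigl(\varphi(\lambda(e))-\varphi(\lambda_a(t))\bigr).
\end{equation}
If $\lambda(e)$ lies in the block of $a$, the second bracket vanishes. The first is not an integer, because $\gr_{\alpha_a}\nu_t$ is one-dimensional. If $\lambda(e)$ lies outside that block, the segment between $\lambda(e)$ and $\lambda_a(t)$ has a part of positive length outside all the blocks. Then \eqref{eq:diff} is a non-constant affine function of $\theta$, and it is an integer for only countably many $\theta$. The same argument applies to $c\in S'$, with $\nu'_t$, $\beta_c$ and $\varphi(\lambda)-\lambda$ in place of $\nu_t$, $\alpha_a$ and $\varphi(\lambda)$.

There are finitely many times, labels and basis vectors. So we can choose $\theta\in(0,1)$ such that none of these differences is an integer. By \eqref{eq:grdim}, the piece $\gr_{\gamma_d}\nu''_t$ is then one-dimensional, and spanned by $e_{t,d}$, for every $d\in S\cup S'$ and every time of the run. By \eqref{eq:unit} and \eqref{eq:coef}, the letter $A_{t,b}$ induces a nonzero map on these pieces exactly when $b=d$. Hence $(\nu''_t)$ carries $S\cup S'$, which proves the theorem.

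\section{Proof of Lemma~\ref{lem:wedge}}\label{app:wedge}

Fix the step $t$, and write $A_b=A_{t,b}$. For a set $S=\{b_1,\ldots,b_j\}$ of $j$ labels, let $C_S$ be the endomorphism of $\bigwedge^jV$ given by
\[
C_S(x_1\wedge\cdots\wedge x_j)=\sum_{\sigma}A_{b_{\sigma(1)}}x_1\wedge\cdots\wedge A_{b_{\sigma(j)}}x_j ,
\]
where $\sigma$ runs over the permutations of $[j]$. It is well defined in every characteristic, being the coefficient of $\prod_{b\in S}z_b$ in $\bigwedge^j\bigl(\sum_bz_bA_b\bigr)$. The endomorphisms of $\bigwedge^jV$ form a space of dimension $\binom Nj^2$. It suffices to show that the operators $C_S$, for $S$ good at step $t$, are linearly independent over $\KK$.

Suppose that $\sum_Sc_SC_S=0$ is a nontrivial relation among them. After scaling, all the $c_S$ lie in $\Ocal$, and $c_{S_0}=1$ for some good set $S_0=\{a_1,\ldots,a_j\}$. Let $(\nu_{t-1},\nu_t)$ carry $a_p$ at height $\alpha_p$, for $p\in[j]$. By Lemma~\ref{lem:count}, these heights are distinct modulo $\ZZ$. Hence there are bases adapted to $\nu_{t-1}$ and to $\nu_t$ that contain vectors $v_1,\ldots,v_j$ and $w_1,\ldots,w_j$, respectively, with $\nu_{t-1}(v_p)=\nu_t(w_p)=\alpha_p$. Let $\eta_p$ be the coordinate form of $w_p$. The chain inequality gives
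\begin{equation}\label{eq:entry}
\val\eta_q(A_bv_p)\geq\alpha_p-\alpha_q .
\end{equation}
For $q\neq p$ the inequality is strict, since the right side is not an integer. For $q=p$, by \eqref{eq:unit}, equality holds exactly when $b=a_p$.

For $S=\{b_1,\ldots,b_j\}$, the coefficient of $w_1\wedge\cdots\wedge w_j$ in $C_S(v_1\wedge\cdots\wedge v_j)$ is
\[
\sum_{\sigma}\sum_{\pi}\operatorname{sgn}(\pi)\prod_{p=1}^j\eta_{\pi(p)}\bigl(A_{b_{\sigma(p)}}v_p\bigr),
\]
where $\pi$ also runs over the permutations of $[j]$. By \eqref{eq:entry}, each term has valuation at least $\sum_p(\alpha_p-\alpha_{\pi(p)})=0$. It has valuation $0$ exactly when $\pi$ is the identity and $b_{\sigma(p)}=a_p$ for all $p$. There is one such term if $S=S_0$, and none otherwise. The coefficient is therefore a unit for $S=S_0$ and lies in $\eps\Ocal$ for $S\neq S_0$. This contradicts the relation, and the lemma follows.

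\begin{thebibliography}{13}

\bibitem{Strassen}
V.~Strassen, ``Relative bilinear complexity and matrix multiplication,'' \emph{J. Reine Angew. Math.}, vol.~375/376, pp.~406--443, 1987.

\bibitem{KMZ}
S.~Kopparty, G.~Moshkovitz, and J.~Zuiddam, ``Geometric rank of tensors and subrank of matrix multiplication,'' \emph{Discrete Analysis}, 2023.

\bibitem{VC}
P.~Vrana and M.~Christandl, ``Entanglement distillation from Greenberger--Horne--Zeilinger shares,'' \emph{Commun. Math. Phys.}, vol.~352, pp.~621--627, 2017.

\bibitem{CGZ}
C.-Y.~Chang, F.~Gesmundo, and J.~Zuiddam, ``Border subrank of higher order tensors and algebras,'' arXiv:2604.19872, 2026.

\bibitem{PLR}
S.~P\'epin Lehalleur and R.~Rim\'anyi, ``Geometry of fibers of the multiplication map of deep linear neural networks,'' arXiv:2411.19920, 2024.

\bibitem{LQY}
J.~M.~Landsberg, Y.~Qi, and K.~Ye, ``On the geometry of tensor network states,'' \emph{Quantum Inf. Comput.}, vol.~12, pp.~346--354, 2012.

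\bibitem{CLVW}
M.~Christandl, A.~Lucia, P.~Vrana, and A.~H.~Werner, ``Tensor network representations from the geometry of entangled states,'' \emph{SciPost Phys.}, vol.~9, 042, 2020.

\bibitem{BCDR}
B.~Biaggi, C.-Y.~Chang, J.~Draisma, and F.~Rupniewski, ``Border subrank via a generalised Hilbert--Mumford criterion,'' \emph{Adv. Math.}, vol.~461, 2025.

\bibitem{GI}
O.~Goldman and N.~Iwahori, ``The space of $\mathfrak p$-adic norms,'' \emph{Acta Math.}, vol.~109, pp.~137--177, 1963.

\bibitem{BN}
R.~Brauer and C.~Nesbitt, ``On the modular characters of groups,'' \emph{Ann. of Math.}, vol.~42, pp.~556--590, 1941.

\bibitem{Gusfield}
D.~Gusfield, ``Sensitivity analysis for combinatorial optimization,'' Ph.D. dissertation, Univ. of California, Berkeley, 1980.

\bibitem{CE}
D.~Coppersmith and M.~Elkin, ``Sparse sourcewise and pairwise distance preservers,'' \emph{SIAM J. Discrete Math.}, vol.~20, pp.~463--501, 2006.

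\bibitem{BCS}
P.~B\"urgisser, M.~Clausen, and M.~A.~Shokrollahi, \emph{Algebraic Complexity Theory}. Berlin: Springer, 1997.

\end{thebibliography}

\end{document}
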